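\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\ffc}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inv}{^{-1}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ad}{\mathrm{ad}}
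\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\title{Arbitrary Maximal Tori and Bruhat-Tits theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bG$ be a connected reductive group over a nonarchimedean local field $k$ of residual characteristic $p$. We parameterize, in terms of the Bruhat-Tits building, the rational classes, the stable classes, and the $k$-embeddings of all maximal $k$-tori of $\bG$, with no hypothesis on $p$, on $\bG$, or on the tori. This extends DeBacker's theorem on tame totally ramified tori. We also settle his question about the points that wild totally ramified tori determine in the building. For a tamely ramified, absolutely almost simple group, these points all come from Kac coordinates of elliptic Weyl group elements if and only if $p$ is not a torsion prime of the root system. In that case we identify the point of every such torus.
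\end{abstract}

\maketitle

\section*{Introduction}

Let $\bG$ be a connected reductive group over a nonarchimedean local field $k$ of residual characteristic $p$. Let $K$ be the completion of a maximal unramified extension of $k$, and put $G=\bG(K)$. Galois cohomology gives a formal description of the conjugacy classes of maximal $k$-tori of $\bG$ (see, for example, \cite{reeder:elliptic}). DeBacker has given descriptions that also say where a torus sits in the building. He treats unramified tori in \cite{debacker:maximal,debacker:unramified}, and in \cite[Theorem~7.1.1]{debacker:ramified} he treats the tori that are both tame and $K$-minisotropic, that is, anisotropic over $K$ modulo the center. Every $K$-minisotropic maximal torus $\bT$ determines a point $x_T$ of the reduced building of $G$. When $\bT$ is tame, this point is given by the Kac coordinates of an elliptic element of the Weyl group $W$; we call such points \emph{Kac points}. Although \cite{debacker:ramified} also studies a single $G$-orbit of wild $K$-minisotropic tori, it leaves two problems open:
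\begin{itemize}
\item parameterize all maximal $k$-tori, including those that are wild or not $K$-minisotropic;
\item decide whether $x_T$ is a Kac point when $\bT$ is wild. At the end of \cite[\S3.6]{debacker:ramified} this is said to be likely.
\end{itemize}
We solve the first problem for every $\bG$, and the second for every tamely ramified, absolutely almost simple $\bG$.

In Section~\ref{sec:flats} we attach to each maximal $K$-torus $\bT$ a flat $\BB_T$ in the building. It is the point $x_T$ when $\bT$ is $K$-minisotropic, and an apartment when $\bT$ is $K$-split. The group $N_G(\bT)/T_0$ acts on it and plays the part of the Iwahori-Weyl group.

Sections~\ref{sec:kac} to~\ref{sec:torsion} concern the location of $x_T$. The answer, Theorem~\ref{thm:points}, is that
\begin{center}
\emph{every $x_T$ is a Kac point if and only if $p$ is not a torsion prime of the root system.}
\end{center}
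In Section~\ref{sec:nontorsion} we treat the primes that are not torsion primes, and we read off the relevant elliptic element from the Galois action on $\bT$. This covers all good primes, as well as $p=2$ in type $C_n$ and $p=3$ in type $G_2$. In Section~\ref{sec:torsion} we construct a new point for every torsion prime, over every $K$. For instance, if $k=\Q_2$ and $\bT\leq\SO_7$ is the product of three copies of the norm one torus of $\Q_2(\sqrt{-1})$, then $x_T=(\frac12,\frac14,\frac14)$. The Kac points of the alcove are $(\frac12,\frac12,0)$, $(\frac12,\frac14,0)$, and $(\frac12,\frac13,\frac16)$.

In Section~\ref{sec:existence} we determine which $G$-orbits of maximal $K$-tori contain a $k$-torus. The main result, Theorem~\ref{thm:main}, then lists the rational classes, the stable classes, and the $k$-embeddings of all maximal $k$-tori. The rational classes in the orbit of $\bT$ correspond to classes of Frobenius-twisted symmetries of $\BB_T$ that have a fixed point. The proof follows the method of \cite[\S6]{debacker:ramified}, which combines the Kottwitz homomorphism with Lang's theorem. Our theorem also corrects \cite[Theorem~7.1.1]{debacker:ramified}, where an action of the group $\Omega^{\Fr}$ is omitted. This does no harm for simply connected groups, but it changes the count for $\SO_4$; see \S\ref{ex:so4}.

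Two things are not done here. At torsion primes we do not compute $x_T$ for every $\bT$. We also do not locate $x_T$ when $\bG$ itself is wildly ramified, a case in which \cite{debacker:ramified} defines no Kac points. Theorem~\ref{thm:main} applies in both situations.

\section{Notation and some facts about tori}

\subsection{Basic notation}
Let $q$ be the order of the residue field of $k$, and fix a uniformizer $\varpi$ of $k$. The valuation $\val$, on $K$ and its algebraic extensions, satisfies $\val(\varpi)=1$. We write $R_E$ for the ring of integers of a finite extension $E$ of $K$, $\ffc$ for the residue field of $K$, $I$ for the absolute Galois group of $K$, and $\Fr$ for the Frobenius automorphism of $K/k$. Working with the complete field $K$ changes neither the building nor the set of conjugacy classes of maximal tori.

If $\mathbf H$ is a $K$-group, then $H=\mathbf H(K)$. Thus $G^{\Fr}=\bG(k)$, and the $\Fr$-stable maximal $K$-tori are the maximal $k$-tori. A reductive group is \emph{tame} if it splits over a tame extension of $K$. Let $\Phi$ be the absolute root system of $\bG$. An automorphism of $\Phi$ is \emph{elliptic} if it fixes no nonzero vector in the span of $\Phi$. The \emph{torsion primes} of an irreducible root system are those dividing a coefficient of the coroot of the highest root:
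\[
\begin{array}{c|c|c|c}
A_n,\ C_n & B_n\ (n\geq3),\ D_n\ (n\geq4),\ G_2 & F_4,\ E_6,\ E_7 & E_8\\ \hline
\text{none} & 2 & 2,3 & 2,3,5
\end{array}
\]

\subsection{Notation for Bruhat-Tits theory}\label{sec:BT}
Our general reference is \cite{kaletha-prasad}. Let $\BB(\bG,E)$ be the reduced building over $E$, with the metric coming from the Killing form and $\val$. Put $\BB=\BB(\bG,K)$. If $E/K$ is Galois, then $\BB$ is a closed convex subset of $\BB(\bG,E)^{\Gal(E/K)}$, and the two are equal when $E/K$ is tame \cite{prasad:tame}. Let $\pr\colon\BB(\bG,E)\to\BB$ be the nearest point projection.

If $\bM$ is a tame reductive subgroup of maximal rank, then $\BB_{\bG}(\bM,E)$ denotes the image of its enlarged building in $\BB(\bG,E)$. This is the product of $\BB(\bM,E)$ and a Euclidean space, and we write $\bar x$ for the first component of $x$. We view the enlarged building of $\GL(V)$ as the space of additive norms on $V$. The \emph{jumps} of a norm are its values on a splitting basis, taken modulo $\Z$.

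Put $\Omega=\pi_1(\bG)_I$. The Kottwitz homomorphism $\kappa\colon G\to\Omega$ is surjective, functorial, and $\Fr$-equivariant \cite[\S7]{kottwitz}. Its kernel $G^0$ acts transitively on alcoves, and the stabilizer in $G^0$ of a facet $F$ is the parahoric subgroup $G_{F,0}$ \cite{haines-rapoport}. For a maximal $K$-torus $\bT$ with parahoric subgroup $T_0$, put $\Lambda_T=T/T_0=X_*(\bT)_I$. The map $\Lambda_T\to\Omega$ is surjective, so
\begin{equation}\label{eq:G0T}
G=G^0T.
\end{equation}

\subsection{Conjugacy over $K$}\label{sec:overK}
Every connected reductive $K$-group has trivial $H^1$ \cite[\S8.6]{borel-springer}. Hence $\bG$ is $K$-quasi-split, and stably conjugate maximal $K$-tori are $G$-conjugate. Gille \cite{gille} and Raghunathan \cite{raghunathan} showed that the stable classes of maximal tori in a quasi-split group over a field $F$ correspond bijectively to $H^1(F,W)$, by way of the Galois action on the torus. So the $G$-orbits of maximal $K$-tori are indexed, $\Fr$-equivariantly, by $H^1(I,W)$. For $K$-split $\bG$ this is the set of conjugacy classes of continuous homomorphisms $I\to W$.

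\section{Flats in the reduced building attached to maximal $K$-tori}\label{sec:flats}

\subsection{The flat of a torus}
Suppose $\bT$ is a maximal $K$-torus that splits over the Galois extension $E$. The $\Gal(E/K)$-fixed points in its apartment in $\BB(\bG,E)$ form an affine space $\mathcal Y_T$ under $V_T=(X_*(\bT_{\ad})\otimes\R)^I$. The group $T$ acts on $\mathcal Y_T$ through $\Lambda_T$, by a lattice of translations.

\begin{defn}
Set $\BB_T=\pr(\mathcal Y_T)$. If $\bT$ is $K$-minisotropic, we write $\mathcal Y_T=\{y_T\}$ and $\BB_T=\{x_T\}$.
\end{defn}

This $x_T$ is the point of \cite[\S2.2]{debacker:ramified}. The flat $\BB_T$ does not depend on $E$, and its formation commutes with the actions of $G_{\ad}$ and $\Fr$.

\begin{lemma}\label{lem:flat}
The set $\BB_T$ is closed and convex, and $\pr\colon\mathcal Y_T\to\BB_T$ is an isometry.
\end{lemma}

\begin{proof}
The distance to $\BB$ is a convex function on $\mathcal Y_T$. It is invariant under a lattice, so it is bounded, and therefore constant. By the sandwich lemma \cite[II.2.12]{bridson-haefliger}, each segment in $\mathcal Y_T$ and its projection are opposite sides of a possibly degenerate flat rectangle.
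\end{proof}

\subsection{Two ways to compute the projection}

\begin{lemma}\label{lem:levi}
Suppose $\bG$ is tame and $y\in\BB(\bG,E)$ is fixed by $\Gal(E/K)$.
\begin{enumerate}
\item If $K'\leq E$ is tame over $K$, then $\pr(y)$ is also the point of $\BB(\bG,K')$ nearest to $y$.
\item Suppose the $K$-subgroup $\bM$ becomes a Levi subgroup of a parabolic subgroup over a tame extension, and $y\in\BB_{\bG}(\bM,E)$. Then $\pr(y)\in\BB_{\bG}(\bM,K)$. It has the same Euclidean component as $y$, and $\overline{\pr(y)}$ is the point of $\BB(\bM,K)$ nearest to $\bar y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nearest point of $\BB(\bG,K')$ is unique, so it is Galois fixed, so it lies in $\BB$. This is (1). For (2) we may therefore assume that $\bG$ is split and $\bM$ is a Levi subgroup. Choose $z$ in the connected center of $\bM$, of finite order prime to $p$, with $C_{\bG}(z)^\circ=\bM$. Since $z$ fixes $y$, it fixes $\pr(y)$. The fixed set of $z$ in $\BB$ is $\BB_{\bG}(\bM,K)$ by \cite[Theorem~1.9]{prasad-yu}. Hence $\pr(y)$ is the point of this product that is nearest to $y$.
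\end{proof}

\begin{lemma}\label{lem:field}
Let $F/K$ be a separable extension of degree $n$, and let $T=F^\times\leq\GL_K(F)$. Then $x_T$ is the class of the norm $\val$. Its jumps form a coset of $\frac1n\Z$, and each has multiplicity one.
\end{lemma}

\begin{proof}
Let the norm $\beta$ represent $x_T$. Each $f\in F^\times$ fixes $x_T$, so it shifts $\beta$ by a constant. Comparing determinants shows that the constant is $\val(f)$. Thus $\beta(f)=\beta(1)+\val(f)$. Finally, $F/K$ is totally ramified.
\end{proof}

\section{Kac points}\label{sec:kac}

In Sections~\ref{sec:kac} to~\ref{sec:torsion} the group $\bG$ is tame. Since $\BB_T$ depends only on the adjoint group, we take $\bG$ to be adjoint unless we are working with a classical group.

\subsection{The automorphism attached to a point}
Let $R$ be the strict henselization of $\Z_{(p)}$. Fix a local homomorphism $R\to R_K$ and an embedding $R\to\C$. For $m$ prime to $p$, let $\zeta_m\in R$ be the root of unity with image $e^{2\pi i/m}$. Choose compatible roots $\varpi_m$ with $\varpi_m^m=-\varpi$, and put $K_m=K(\varpi_m)$. Let $\sigma$ be the generator of tame inertia with $\sigma(\varpi_m)=\zeta_m\varpi_m$.

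Let $\CG$ be the pinned adjoint Chevalley group of type $\Phi$. Let $\CS$ be its torus, $X=X_*(\CS)$, and $o$ the associated hyperspecial point. Then $\bG$ is the form of $\CG$ on which $\sigma$ acts by $\vartheta\circ\sigma$, for a pinned automorphism $\vartheta$ of order prime to $p$. The set $o+X_\R^\vartheta$ is an apartment of $\BB$. An element $t\in\CS(E)$ acts on $o+X_\R$ as translation by $-\val(t)$.

For $v\in X_\R$ put $e(v)=\exp(2\pi iv)\in\CS(\C)$. For $x=o+v\in o+X_\R^\vartheta$ put
\[
s_x=e(-v)\vartheta\in\Aut(\CG_\C).
\]
The $\CG(\C)$-conjugacy class of $s_x$ depends only on the $G$-orbit of $x$, and it determines that orbit. This is the correspondence underlying Kac coordinates \cite{reeder:torsion}. So $s_x$ is defined up to conjugacy for every $x\in\BB$. Replacing $K$ by $K_r$ replaces $s_x$ by $s_x^r$.

\begin{defn}
Let $w\in W\vartheta$ be elliptic. All lifts of $w$ to $N_{\CG}(\CS)(\C)\vartheta$ are conjugate. We call $x$ a \emph{Kac point of class $w$} if $s_x$ is conjugate to such a lift.
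\end{defn}

These are the points of \cite[\S3.5]{debacker:ramified}, except that we allow $p$ to divide the order of $w$. Their coordinates are tabulated in \cite{adams-he-nie,debacker-haley}.

\subsection{Passing to a subgroup}
The element $g$ in the next proof is a variant of the one due to Reeder in \cite[\S3.3]{debacker:ramified}.

\begin{lemma}\label{lem:compare}
Let $\bM$ be a tame connected reductive $K$-subgroup of maximal rank whose root system is closed in $\Phi$, and let $x\in\BB_{\bG}(\bM,K)$. There are a conjugate $s$ of $s_x$ and an $s$-stable subgroup $M_\C\leq\CG_\C$ with the same root system as $\bM$ such that
\begin{enumerate}
\item $s$ acts on the based root datum of $M_\C$ as $\sigma$ acts on that of $\bM$, and
\item $s$ acts on the adjoint group of $M_\C$ as a conjugate of $s_{\bar x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximally $K$-split maximal torus $\bS$ of $\bM$ with $x\in\BB_S$. It is tame, so $\sigma$ acts on it through an element of $W\vartheta$ of order prime to $p$. A suitable power of a Tits lift gives a lift $n\in N_{\CG}(\CS)(R)\vartheta$ of order $m$ prime to $p$. Put $\mathcal A=(\CS^n)^\circ$.

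We claim that there are $b\in\CG(R)$ and $\lambda\in X^\vartheta$ with
\[
bnb\inv=\lambda(\zeta_m)\vartheta\quad\text{and}\quad b\mathcal Ab\inv\leq\CS^\vartheta .
\]
Over $\ffc$, the semisimple automorphism $n$ stabilizes a Borel-torus pair of the centralizer of $\mathcal A$ \cite[7.5]{steinberg}. A generic cocharacter of $\mathcal A$ extends this to an $n$-stable pair of $\CG_\ffc$. Conjugate that pair to the standard one. Since $\CS=(\CS^\vartheta)^\circ\cdot(1-\vartheta)\CS$, a further conjugation by $\CS$ proves the claim over $\ffc$. The transporter between two homomorphisms from $\mu_m\times\mathcal A$ to $\Aut(\CG)$ is smooth \cite[XI, 5.2]{sga3}, so $b$ lifts to $R$.

Put $g=\lambda(\varpi_m)b$. Conjugation by $g$ carries $n\circ\sigma$ to $\vartheta\circ\sigma$. By \S\ref{sec:overK} we may therefore assume $\bS=g\CS g\inv$. Then
\[
x=g(o+v)=o-\lambda/m+bv
\]
for some $v\in X_*(\mathcal A)_\R$, and so $s_x$ is conjugate to $s=e(-v)n$. Let $M_\C$ be the subgroup containing $\CS_\C$ whose roots correspond to those of $\bM$. The element $s$ preserves the base given by a Borel $K$-subgroup of $\bM$ containing $\bS$, and (1) holds.

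Let $\alpha$ be a root in this base whose $\sigma$-orbit has length $r$, and let $n^r$ act on the root vector $X_\alpha$ by $\epsilon$. The vector $\varpi_m^j\,g X_\alpha$ is $K_r$-rational exactly when $\zeta_m^{rj}\epsilon=1$. Its depth at $x$ is $\ell=j/m+\alpha(v)$. Hence $s^r$ acts on $X_\alpha$ by $e^{-2\pi ir\ell}$. The depth $\ell$ is the same whether computed in $\bG$ or in $\bM$. The same calculation in $\bM_{\ad}$, with $n$ pinned and $g=1$, shows that $s_{\bar x}^r$ acts by the same scalar. An automorphism of an adjoint group that preserves a Borel-torus pair is determined up to conjugacy by these scalars and its action on the base. This proves (2).
\end{proof}

\begin{cor}\label{cor:compare}
Suppose in addition that the connected center of $\bM$ is $K$-anisotropic. If $\bar x$ is a Kac point of class $w\in W_M\sigma$, then $x$ is a Kac point of class $w$, viewed in $W\vartheta$. \qed
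\end{cor}

With $\bM=\bT$ this recovers the description of $x_T$ for tame $\bT$.

\subsection{Which points occur}

\begin{theorem}\label{thm:points}
Suppose $\bG$ is tame and absolutely almost simple.
\begin{enumerate}
\item Suppose $p$ is not a torsion prime of $\Phi$. For every $K$-minisotropic maximal torus $\bT$, the point $x_T$ is a Kac point, of the class $w_T$ defined in \S\ref{sec:wT}. Every Kac point arises in this way.
\item Suppose $p$ is a torsion prime of $\Phi$. Then there is a $K$-minisotropic maximal torus $\bT$ for which $x_T$ is not a Kac point.
\end{enumerate}
\end{theorem}

We prove (1) in Section~\ref{sec:nontorsion} and (2) in Section~\ref{sec:torsion}.

\begin{remark}
Part (1) locates the flat of an arbitrary maximal torus $\bT$ when $p$ is not a torsion prime. Let $\mathbf L$ be the centralizer of the $K$-split part of $\bT$. By Lemma~\ref{lem:levi}, $\BB_T$ consists of the points of $\BB_{\bG}(\mathbf L,K)$ above the point of $\bT$ in $\BB(\mathbf L,K)$. The simple factors of $\mathbf L_{\ad}$ are tame Weil restrictions of groups to which (1) applies.
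\end{remark}

\section{Points attached to wild tori when $p$ is not a torsion prime}\label{sec:nontorsion}

Let $\bT$ be $K$-minisotropic, and let $P\leq W$ be the image of wild inertia. The prime $p$ is good for $\Phi$, or else $(\Phi,p)$ is $(G_2,3)$ or $(C_n,2)$ with $n\geq2$.

\subsection{The element $w_T$}\label{sec:wT}
Suppose $(\Phi,p)=(C_n,2)$. Each $I$-orbit on the weights of the standard representation is stable under $-1$, because $\bT$ is anisotropic. If the orbits have sizes $2n_1,2n_2,\ldots$, we let $w_T$ be a product of negative cycles of lengths $n_1,n_2,\ldots$.

In the other cases we first define a subgroup $\bM\geq\bT$. If $(\Phi,p)=(G_2,3)$ and $P\neq1$, let $\bM$ be generated by $\bT$ and the long root groups. Otherwise let $\bM=C_{\bG}((\bT^P)^\circ)$.

\begin{lemma}\label{lem:typeA}
The group $\bM$ is tame and $P\leq W_M$. Each component of its root system has type $A_{n-1}$ with $n$ a power of $p$, and $P$ fixes no nonzero vector in the span of that component.
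\end{lemma}

\begin{proof}
This is clear for the long roots of $G_2$, and when $P=1$. Otherwise $W_M$ is the pointwise stabilizer of the $P$-fixed vectors. So it contains $P$, wild inertia acts trivially on the based root datum of $\bM$, and $P$ has no fixed vector on any component. It follows that $p$ divides the index of every proper parabolic subgroup of the Weyl group of that component. In types $B$, $C$, $D$ one such index is a power of $2$. In types $E_6$, $E_7$, $E_8$ there are indices $27$, $576$, $240$. In types $G_2$ and $F_4$ the order of the Weyl group involves only $2$ and $3$. So outside type $A$ the prime $p$ would be bad for the component, and hence for $\Phi$. In type $A_{n-1}$ the group $P$ is transitive on $n$ letters.
\end{proof}

Consider the coset $W_M\sigma$ of automorphisms of $X_*(\bT)$. We let $w_T$ be an element of it with the following property: for each component $A_{n-1}$, the first power of $w_T$ that stabilizes the component acts on it as $\pm$ an $n$-cycle. This determines $w_T$ up to $W_M$-conjugacy. The minus sign is needed only when $p$, and hence $n$, is odd. Since $\bT$ is anisotropic, $w_T$ is elliptic.

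\subsection{The proof of Theorem~\ref{thm:points}(1)}

\begin{lemma}
If $(\Phi,p)=(C_n,2)$, then $x_T$ is a Kac point of class $w_T$.
\end{lemma}

\begin{proof}
Take $\bG=\Sp(V)$. Its building is the set of self-dual norms on $V$ \cite{bruhat-tits:classical}. The $I$-orbits of weights give an orthogonal decomposition $V=\bigoplus V_j$ with $\dim V_j=2n_j$. Let $\beta$ be the $K$-rational norm nearest to $y_T$. Duality is an isometry that fixes $y_T$, so $\beta$ is self-dual and $\beta=x_T$.

By Lemmas~\ref{lem:levi} and~\ref{lem:field}, $\beta$ is a sum of norms on the $V_j$, and the jumps on $V_j$ form a coset of $\frac1{2n_j}\Z$, each with multiplicity one. This coset is stable under negation. It does not contain $0$, because the graded piece of degree $0$ is a symplectic space. So it is $\frac1{4n_j}+\frac1{2n_j}\Z$. Thus $s_{x_T}$ lifts to an element of $\Sp_{2n}(\C)$ with characteristic polynomial $\prod_j(Z^{2n_j}+1)$, and so does a lift of $w_T$.
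\end{proof}

\begin{lemma}\label{lem:inM}
In the other cases $x_T\in\BB_{\bG}(\bM,K)$, and $\bar x_T$ is the point attached to the image of $\bT$ in $\bM_{\ad}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:levi} applies unless $\bM$ is the long root subgroup of $G_2$. In that case we may assume, after a tame extension, that $\bM=\SL(V)$ with $\dim V=3$. The building of $G_2$ embeds, isometrically up to scale, in the space of norms on the octonions $V\oplus V^*\oplus K^2$ \cite{gan-yu}. A point $\beta$ of the building of $\bM$ goes to the sum of $\beta$, its dual, and the standard norm. By Lemma~\ref{lem:levi}(2) for $\GL_8$, the $K$-rational norm nearest to $y_T$ comes from the point of $\bT$ in $\BB(\bM,K)$. This norm lies in $\BB$, so it is $x_T$.
\end{proof}

\begin{lemma}
In these cases too, $x_T$ is a Kac point of class $w_T$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:compare} and Lemma~\ref{lem:inM} we may work in $\bM_{\ad}$. Put $s=s_{\bar x_T}$. Fix a factor $\PGL_n$ whose $\sigma$-orbit has length $r$, and let $t$ be the automorphism of this factor induced by $s^r$. It suffices to find a $t$-stable maximal torus on which $t$ acts as $\pm$ an $n$-cycle, since $s$ then transports this torus to the other factors in the orbit.

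The image of $\bT$ in the factor is anisotropic over every tame extension. If $t$ is inner, then Lemmas~\ref{lem:levi}(1) and~\ref{lem:field}, applied over $K_r$, show that $t$ is conjugate to the permutation matrix of an $n$-cycle.

If $t$ is outer, then $n$ is odd and the same argument over $K_{2r}$ applies to $t^2$. Let $\zeta=e^{2\pi i/n}$. The $\zeta$-eigenspace of $t^2$ in the Lie algebra is the sum of $n$ root lines, indexed by the nodes of the affine Dynkin diagram. As $t$ is outer, it permutes these lines by a reflection of the diagram, and so it fixes exactly one of them. Let $\eta$ be its eigenvalue there, so that $\eta^2=\zeta$. On each pair of interchanged lines, $t$ has an $\eta$-eigenvector with both components nonzero. Hence $t$ has an eigenvector with all $n$ components nonzero. Such a matrix is regular semisimple. Its centralizer is a $t$-stable maximal torus on which $t^2$ acts as an $n$-cycle, and so $t$ acts as minus an $n$-cycle.
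\end{proof}

It remains to realize a given elliptic $w\in W\vartheta$. Write $w=w_pw_{p'}$ for its decomposition into commuting parts. By local class field theory, $I$ surjects onto $\langle w_p\rangle$. Multiply such a surjection by the tame homomorphism $\sigma\mapsto w_{p'}$. By \S\ref{sec:overK} we obtain a torus $\bT$ on which $I$ acts through $\langle w\rangle$, with $P=\langle w_p\rangle$. For $(C_n,2)$ we clearly have $w_T=w$. Otherwise $w\in W_M\sigma$, and $w_p$ acts on each component $A_{n-1}$ as an $n$-cycle. The first power of $w$ that stabilizes the component commutes with this cycle, and its $p$-part generates the same group. So it is $\pm$ an $n$-cycle, and again $w_T=w$. This proves Theorem~\ref{thm:points}(1).

\section{Points attached to wild tori when $p$ is a torsion prime}\label{sec:torsion}

Throughout this section $\pi$ is a root of the Eisenstein polynomial $Z^p+\varpi Z+\varpi$. The idea is to place $y_T$ in the building of a Levi subgroup that does not contain $\bT$, and to compute the projection there.

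\subsection{Orthogonal groups}

\begin{lemma}\label{lem:orthogonal}
Theorem~\ref{thm:points}(2) holds for $p=2$ and split $\bG$ of type $B_n$, $n\geq3$, or $D_n$, $n\geq5$.
\end{lemma}

\begin{proof}
Put $E=K(\pi)$. Then $\val(\pi-\bar\pi)=\val(2\pi+\varpi)=1$. Let $E,E',E''$ be the quadratic subfields of a biquadratic extension of $K$, and regard each as a quadratic space by its norm form. Let $V=E^{2r}\perp V_0$, with $V_0$ as in the table. The last two columns are explained below.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{range}&V_0&m_0(1)&m_0(i)\\ \hline
B_{2r+1}&r\geq1&E\perp\langle1\rangle&1&0\\
B_{2r+2}&r\geq1&E\perp E'\perp\langle1\rangle&1&1\\
D_{2r+2}&r\geq2&E\perp E&2&0\\
D_{2r+3}&r\geq1&E\perp E'\perp E''&2&1
\end{array}
\]
The groups $\SO(V)$ and $\SO(V_0)$ are split. Let $\bT\leq\SO(V)$ be the product of the norm one tori of the displayed planes. We view points of the building as norms \cite{bruhat-tits:classical}. We have $E^{2r+1}\otimes_KE=E^{2r+1}\oplus\bar E^{2r+1}$, and by Galois invariance the norm $y_T$ on this summand is given by the lattice $L\oplus\bar L$, where $L=R_E^{2r+1}$.

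Give $L$ its standard hermitian form. The norm map $R_E^\times\to R_K^\times$ is surjective, so there is a unit $z$ with $z\bar z=-1$. The vectors $(1,z,0)$ and $(1,0,z)$ span a hyperbolic plane in $R_E^3$, and its orthogonal complement is spanned by a vector of length one (compare \cite{jacobowitz}). By induction, $L$ is the orthogonal sum of hyperbolic planes $R_Ee_j\oplus R_Ef_j$, for $1\leq j\leq r$, and a copy of $R_E$. We use this copy to embed $V_0$ anew in $V$. Then $y_T$ lies in the building of the Levi subgroup
\[
\prod_{j}\GL_K(Ee_j)\times\SO(V_0),
\]
and in the apartment of its maximal torus $\prod_jE^\times\times\bT_*$, where $\bT_*$ is the product of the norm one tori in $\SO(V_0)$.

By Lemmas~\ref{lem:levi} and~\ref{lem:field}, $x_T$ is $x_{T_*}$ on $V_0$ and is a norm $\val+c$ on each $Ee_j$. The latter has the same determinant as $y_T$. Evaluating on $e_j\wedge\pi e_j$ gives $2c+\frac12=\val(\pi-\bar\pi)=1$, so $c=\frac14$. Thus $s_{x_T}$ is represented by the direct sum of $s_{x_{T_*}}$ and an element having each of $i$ and $-i$ as an eigenvalue $2r$ times.

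An elliptic element with negative cycles of lengths $n_j$ lifts to an element of the orthogonal group whose eigenvalues are the $2n_j$-th roots of unity, for all $j$, together with one more eigenvalue $\pm1$ in odd dimension. So for a Kac point the multiplicity of $\pm i$ is at most that of $1$, and at most that of $-1$.

The group $\SO(V_0)$ has type $A_1$, $C_2$, $A_1\times A_1$, or $A_3$. By Theorem~\ref{thm:points}(1), $x_{T_*}$ is a Kac point, and its class is the Coxeter class. In type $C_2$ this holds because $\Gal(EE'/K)$ is transitive on the four spin weights. The table records the resulting multiplicities $m_0(1)$ and $m_0(i)$ for $s_{x_{T_*}}$. In every row $2r+m_0(i)>m_0(1)$, so $x_T$ is not a Kac point.
\end{proof}

\subsection{Lifting tori from the residue field}\label{sec:lifting}
Let $\bG$ be split, with $(\Phi,p)$ in the following table, and put $\sfG=\CG_\ffc$.
\[
\begin{array}{c|cccccc}
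p=2&G_2&D_4&F_4&E_6&E_7&E_8\\ \hline
\sfL&\tilde A_1&3A_1&A_1\tilde A_1&3A_1&4A_1&4A_1\\
D&6&12&24&38&63&120
\end{array}
\]
\[
\begin{array}{c|cccc|c}
&F_4,\,3&E_6,\,3&E_7,\,3&E_8,\,3&E_8,\,5\\ \hline
\sfL&\tilde A_2A_1&2A_2A_1&2A_2A_1&2A_2\,2A_1&A_4A_3\\
D&16&24&43&80&48
\end{array}
\]
We use the following facts from the classification of unipotent classes (\cite{lawther} and \cite[Chapters 6--8 and 22]{liebeck-seitz}). \emph{The elements of order $p$ in $\sfG$ whose centralizer has dimension at most $D$ form a single class. It contains the regular unipotent elements of a standard Levi subgroup $\sfL$ of the listed type, and its centralizers are connected.}

Let $\Delta_L$ be the set of simple roots of $\sfL$, and let $h\in X$ be the sum of its positive coroots. The derived group of $\sfL$ is covered by a product of groups $\SL_n$ with $n\leq p$. Let $\SL_n$ act on the polynomials in $Z$ of degree less than $n$, with the monomial basis. Define $\phi\colon\mathbb G_a\to\CG$ by letting $\phi(c)$ act in each factor as $f(Z)\mapsto f(Z-c)$. Then $\phi(1)$ is regular in $\sfL$. If $t\in\CS$ takes the value $a$ on every root in $\Delta_L$, then $t\phi(c)t\inv=\phi(ac)$.

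Suppose that $w,\tau\in W$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] $w$ has order $p$, it fixes no root, and $|\Phi|/p+\dim X_\R^w=D$.
\item[(b)] $\tau$ has order prime to $p$, and $\tau w\tau\inv=w^a$ with $a$ a generator of $\mathbb F_p^\times$.
\item[(c)] $\langle w,\tau\rangle$ fixes no nonzero vector.
\end{enumerate}

\begin{lemma}\label{lem:standard}
There are a maximal torus $\sfT\leq\sfG$ and lifts $u,t\in N_\sfG(\sfT)$ of $w,\tau$ such that $u=\phi(1)$, $t\in\CS(\ffc)$, and $\alpha(t)=a$ for all $\alpha\in\Delta_L$.
\end{lemma}

\begin{proof}
Start with any $\sfT$. Let $\mathsf M$ be the derived group of $C_\sfG((\sfT^w)^\circ)$. On $\sfT\cap\mathsf M$ the map $1-w$ is an isogeny whose kernel is killed by $p$, so it is bijective on $\ffc$-points. Hence the lifts of $w$ to $\mathsf M$ are conjugate under $\sfT\cap\mathsf M$, and they have order $p$. Let $u$ be one of them. Some lift $t$ of $\tau$ then satisfies $tut\inv=u^a$. Replacing $t$ by its semisimple part, we may assume it has order prime to $p$.

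Put $\sfC=C_\sfG(u)$. The $\sfC$-orbit of $\sfT$ lies in the $u$-fixed locus of the variety of maximal tori. Since $\langle u\rangle$ permutes the root spaces freely, that locus has a tangent space of dimension $|\Phi|/p$ at $\sfT$. The stabilizer of $\sfT$ in $\sfC$ has dimension $\dim X_\R^w$. So $\dim\sfC\leq D$. After conjugating, we may assume that $u=\phi(1)$, and $\sfC$ is connected.

The center $Z(\sfL)$ is a maximal torus of $\sfC$. The element $t$ normalizes $\sfC$, and so it normalizes a Borel subgroup $\mathsf B$ of $\sfC$ \cite[7.2]{steinberg}. After conjugating by $\sfC$ we may assume $Z(\sfL)\leq\mathsf B$. Choose $c$ with $c^2=a$. The element $h(c)$ normalizes $\sfC$ and centralizes $Z(\sfL)$, so it too normalizes $\mathsf B$. Thus $h(c)\inv t\in N_\sfC(\mathsf B)=\mathsf B$, and $t\in h(c)z\cdot R_u(\mathsf B)$ for some $z\in Z(\sfL)$. Both $t$ and $h(c)z$ have order prime to $p$, and they generate a finite group. By the Schur-Zassenhaus theorem they are conjugate under $R_u(\mathsf B)$. So we may assume $t=h(c)z$.
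\end{proof}

Let $m$ be prime to $p$ and divisible by the order of $t$. If $p$ is odd, we also require that $2(p-1)$ divide $m$. Choose a primitive $m$-th root of unity $\zeta$ with $\zeta^{m/(p-1)}\equiv a$. Write $t=\lambda(\zeta)$ with $\lambda\in X$. Since $\CG$ is adjoint, we can change $\lambda$ by an element of $mX$ so that $\alpha(\lambda)=m/(p-1)$ for all $\alpha\in\Delta_L$. Put $\nu=-\lambda/m$. For every integer $j$,
\begin{equation}\label{eq:nu}
\text{$t^j$ and $e(j\nu)$ have the same order and are trivial on the same roots.}
\end{equation}

\begin{lemma}\label{lem:lift}
There is a $K$-anisotropic maximal torus $\bT$ with $y_T=\phi(\pi)(o+\nu)$. The inertia group acts on it through $\langle w,\tau\rangle$, and wild inertia acts through $\langle w\rangle$.
\end{lemma}

\begin{proof}
Put $E=K_m(\pi)$ and $\delta=\varpi_m^{m/(p-1)}$. Substitute $Z=\pi+\delta Y$ in $Z^p+\varpi Z+\varpi$ and divide by $\delta^p$. The result is
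\[
Y^p-Y+\sum_{0<j<p}\binom pj(\pi/\delta)^{p-j}Y^j,
\]
and the coefficients in the sum have positive valuation. By Hensel's lemma $E/K$ is Galois. Moreover, $\gamma\mapsto(\gamma\pi-\pi)/\delta$ induces an isomorphism from $\Gal(E/K_m)$ to $\mathbb F_p$. Put $\Gamma=\Gal(E/K)$ and $g=\phi(\pi)\lambda(\varpi_m)$. For $\gamma\in\Gamma$ we have
\[
c_\gamma:=g\inv\gamma(g)=\phi\big((\gamma\pi-\pi)/\delta\big)\,\lambda(\gamma\varpi_m/\varpi_m)\in\CG(R_E).
\]
Modulo the maximal ideal $\mathfrak p$ of $R_E$, this is a homomorphism from $\Gamma$ onto $\langle u,t\rangle$, and it carries $\Gal(E/K_m)$ onto $\langle u\rangle$.

Let $\Gamma$ act by $\Int(c_\gamma)\circ\gamma$ on the smooth $R_E$-scheme of maximal tori of $\CG$. It fixes the $\ffc$-point $\sfT$. The lifts to $R_E/\mathfrak p^{j+1}$ of a $\Gamma$-fixed lift of $\sfT$ to $R_E/\mathfrak p^j$ form a torsor under
\[
(\operatorname{Lie}\sfG/\operatorname{Lie}\sfT)\otimes\mathfrak p^j/\mathfrak p^{j+1}.
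\]
By (a), this module is free over the Sylow $p$-subgroup of $\Gamma$. So its $H^1$ vanishes, and there is a $\Gamma$-fixed lift. In the limit we obtain a $\Gamma$-fixed maximal torus $\mathcal T$ of $\CG_{R_E}$ that lifts $\sfT$. Then $\bT=g\mathcal T_Eg\inv$ is a $K$-torus with the stated Galois action, and it is anisotropic by (c). Its apartment contains the $\Gamma$-fixed point $g\cdot o=\phi(\pi)(o+\nu)$.
\end{proof}

\begin{lemma}\label{lem:point}
For this torus, $x_T=o+\nu+\dfrac{h}{2p(p-1)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:levi}(2) we may work in one factor $\SL_n$. There $y_T$ is the class of the norm $y$ that is split by the polynomials $(Z-\pi)^j$ with values $j/(p-1)$. The proposed point is the class of the norm $x$ that is split by the $Z^j$ with values $j/p$. As $\val(\pi)=1/p$, the norm $x$ is also split by the $(Z-\pi)^j$, with the same values. Since $n\leq p$, it lies in the interior of an alcove. By convexity it suffices to show that no norm $x'$ split by the $Z^j$, with $x'(Z^j)=j/p+\epsilon_j$ and $\sum\epsilon_j=0$, is nearer to $y$.

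Put $\omega_r=\bigwedge_{n-r\leq j<n}(Z-\pi)^j$. For a set $J$ of $r$ exponents, the coefficient of $\bigwedge_{j\in J}Z^j$ in $\omega_r$ is a power of $\pi$ times an integer. This integer is prime to $p$ exactly when no nonzero $\ffc$-linear combination of the $Z^j$, $j\notin J$, vanishes to order $n-r$ at $1$. That condition says that the matrix $\big(\binom jl\big)_{j\notin J,\,0\leq l<n-r}$ is invertible modulo $p$. It is, by the Vandermonde formula, because $n\leq p$. So every term of $\omega_r$ has $x$-value $x(\omega_r)$, and
\[
x'(\omega_r)=x(\omega_r)+\min_J\sum_{j\in J}\epsilon_j\leq x(\omega_r).
\]
Let $d$ and $d'$ be the vectors of values of $y-x$ and $y-x'$ on common splitting bases. The sum of the $r$ largest entries of $d$ equals $y(\omega_r)-x(\omega_r)$. The sum of the $r$ largest entries of $d'$ is at least $y(\omega_r)-x'(\omega_r)$. The two vectors have the same total, so $d'$ majorizes $d$. Hence $x'$ is at least as far from $y$ as $x$ is.
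\end{proof}

\subsection{The remaining groups}
We now choose $w$ and $\tau$ in each case. Put $s=s_{x_T}$, and let $d$ be its order. In type $D_4$ and the exceptional types, a lift of an elliptic element to the complex adjoint group has the same order as the element, except for one class in $F_4$, where the order rises from $4$ to $8$ \cite[Theorem~B]{adams-he}. Carter's tables \cite{carter} then give the possible values of $d$ at a Kac point:
\[
\begin{array}{c|l}
G_2&2,3,6\\
D_4&2,4,6\\
F_4&2,3,4,6,8,12\\
E_6&3,6,9,12\\
E_7&2,4,6,8,10,12,14,18,30\\
E_8&2,3,4,5,6,8,9,10,12,14,15,18,20,24,30
\end{array}
\]
In $F_4$ and $E_6$, order $12$ occurs only for the Coxeter class. In $E_8$, order $24$ occurs only for the class $E_8(a_1)$, whose twelfth power is $-1$.

\subsubsection{The prime $2$}
Here $s=e(-\nu)e(-h/4)$. The first factor has odd order. The second has order $4$, since in each case $\Delta_L$ can be chosen so that some simple root takes the value $-3$ on $h$. So $d$ is divisible by $4$ times the order of $\tau$.

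In $G_2$, $D_4$, $E_7$, and $E_8$ take $w=-1$, and take $\tau$ of order $1$, $3$, $7$, and $7$ respectively. Then $d$ is divisible by $4$, $12$, $28$, and $28$, so $x_T$ is not a Kac point.

In $F_4$ take $w=-1$, and let $\tau$ be a Coxeter element of a long $A_2$. In $E_6$ let $c$ be a Coxeter element of a subsystem $A_5\times A_1$, and take $w=c^3$ and $\tau=c^2$. In this case $w$ is $-1$ on the span of a $D_4$ and is trivial on the orthogonal plane, which contains no root. In both groups (a)--(c) hold, $\tau$ fixes a plane containing six roots, and $w$ is $-1$ on that plane.

Suppose $x_T$ were a Kac point. Then $d=12$ and $s$ lifts a Coxeter element. So $s^4$ lifts an elliptic element of order $3$, and its fixed space in the Lie algebra has dimension $|\Phi|/3$. By \eqref{eq:nu}, $t$ has order $3$ and a fixed space of the same dimension. Now let $\gamma$ be a root of $\sfT$ fixed by $\tau$. The scalars by which $t$ acts on the root spaces of $\gamma$ and $-\gamma$ are mutually inverse. They are also equal, because $u$ commutes with $t$ and interchanges these spaces. So both are $1$. The fixed space of $t$ therefore has dimension $2+(|\Phi|-6)/3+6>|\Phi|/3$, a contradiction.

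\subsubsection{The prime $3$}
Here $s=e(-\nu-h/12)$. The roots in $\Delta_L$ take the value $-\frac13$ on $\nu+h/12$, and $s^{12}=e(-12\nu)$. So if $\tau$ has order $8$, then $24$ divides $d$.

Regard $W(F_4)$ as the isometry group of the lattice of Hurwitz quaternions. Put
\[
w(z)=\frac{-1+\mathbf i+\mathbf j+\mathbf k}2\,z,\qquad
\tau(z)=\frac{\mathbf i-\mathbf j}{\sqrt2}\,z\,\frac{1+\mathbf i}{\sqrt2}.
\]
Then $w$ is elliptic of order $3$, $\tau w\tau\inv=w\inv$, and $\tau^4=-1$. The group $W(F_4)$ is the stabilizer of a $D_4$ in $W(E_6)$, and it acts on the orthogonal plane through $W(F_4)/W(D_4)\cong S_3$. On that plane $w$ is a rotation of order $3$ and $\tau$ is a reflection. So the pair $(w,\tau)$ serves for both $F_4$ and $E_6$. In $E_7$ we use $(w,-\tau)$; no root of $E_7$ is orthogonal to $E_6$, so (a)--(c) hold. In none of these groups is $24\mid d$ possible at a Kac point.

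In $E_8\supset E_6\times A_2$, multiply $w$ by a rotation of order $3$ and $\tau$ by a reflection, both in $W(A_2)$. If $x_T$ were a Kac point, then $s^{12}$ would be an involution lifting $-1$, with a fixed space of dimension $120$. By \eqref{eq:nu}, $t^{12}$ would be an involution with a fixed space of the same dimension. Now $\tau^{12}$ is $-1$ on the span of our $D_4$. On the orthogonal complement, which contains a second system $\Phi'$ of type $D_4$, already $\tau^2$ is trivial. So $t^2$ acts on the root spaces of $\Phi'$ through a character $\chi$ of $\Z\Phi'$. Since $t^2$ commutes with $u$, the character $\chi$ is $w$-invariant. As $1+w+w^2=0$, we get $\chi^3=1$, and so $\chi=1$ in characteristic $3$. The fixed space of $t^{12}$ therefore has dimension $4+(240-24)/2+24=136$, a contradiction.

\subsubsection{The prime $5$}
Let $w\in W(E_8)$ be elliptic of order $5$. Its centralizer is the Shephard-Todd group $G_{16}\cong\Z/5\Z\times H$, with $H\cong\SL_2(\mathbb F_5)$, and it acts faithfully on each of the two-dimensional eigenspaces of $w$ \cite{springer,reeder:elliptic}. Choose $\tau$ with $\tau w\tau\inv=w^2$. It carries the $e^{4\pi i/5}$-eigenspace to the $e^{2\pi i/5}$-eigenspace. The characters of $H$ on these two spaces generate $\Q(\sqrt5)$ and are Galois conjugate by an automorphism that moves $\sqrt5$. So they are distinct, and $\tau$ induces an outer automorphism of $H$. We have $\Aut(H)\cong S_5$, with inner automorphisms $A_5$. After multiplying $\tau$ by an element of $H$ and passing to its prime-to-$5$ part, we may assume that it acts on $H$ with order $6$.

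Since $1-w$ is bijective on $\sfT$, each element of $N_W(\langle w\rangle)$ has a unique lift that normalizes $\langle u\rangle$. So $H$ embeds in $\sfC=C_\sfG(u)$, and $t$ acts on it as $\tau$ does. The group $H$ has no nontrivial normal $5$-subgroup, so it embeds in $\bar\sfC=\sfC/R_u(\sfC)$. This quotient is connected reductive of rank $\dim Z(\sfL)=1$. As $H$ is not solvable and does not embed in $\PGL_2$, we have $\bar\sfC\cong\SL_2$.

Put $\mu=\nu+h/8$, which is central in $\sfL$. Then $x_T=o+\mu-h/10$. Also $t=h(\zeta^{m/8})z$, where $z=(-m\mu)(\zeta)\in Z(\sfL)$ has the same order as $e(\mu)$. We claim that $h(\zeta^{m/8})$ acts trivially on $\bar\sfC$. The torus $Z(\sfL)$ centralizes $u$, so an optimal cocharacter for $u$ in the sense of Kempf \cite{kempf} can be chosen in $\sfL$. Since $u$ is regular in $\sfL$, the cocharacter $h$ is optimal. Hence $\sfC$ lies in the parabolic subgroup defined by $h$. The commutators of $h(\zeta^{m/8})$ with $\sfC$ then lie in the intersection of $\sfC$ with the unipotent radical of that subgroup, which proves the claim.

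Thus conjugation by $z$ on $\bar\sfC\cong\SL_2$ has order divisible by $6$, and so $z$ has order divisible by $12$. It follows that $s^{10}=e(-10\mu)$ has order divisible by $6$. The roots in $\Delta_L$ take the value $-\frac15$ on $\mu-h/10$. So $60$ divides $d$, and $x_T$ is not a Kac point.

\subsubsection{Groups that are not split}
The only tame nonsplit cases are ${}^3D_4$ with $p=2$ and ${}^2E_6$ with $p=3$, and in each there is just one adjoint $K$-group. Let $\bT$ be the torus constructed above in $E_6$ for $p=2$, or in $E_7$ for $p=3$. Put $\bM=C_{\bG}((\bT^w)^\circ)$. It is tame, its connected center is anisotropic, and it has type ${}^3D_4$ or ${}^2E_6$ respectively. By Lemma~\ref{lem:levi}, $\bar x_T$ is the point attached to the image of $\bT$ in $\bM_{\ad}$. If it were a Kac point, then $x_T$ would be one by Corollary~\ref{cor:compare}. Together with Lemma~\ref{lem:orthogonal}, this completes the proof of Theorem~\ref{thm:points}.

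\section{On the existence of $k$-tori in a $G$-orbit}\label{sec:existence}

From now on $\bG$ is any connected reductive $k$-group and $\bT$ is any maximal $K$-torus.

\subsection{Twisted symmetries of the flat}
The group $G\rtimes\langle\Fr\rangle$ acts on $\BB$ and on the set of maximal $K$-tori. We write $\kappa(n\Fr)=\kappa(n)$.

\begin{defn}
Set $\tW_T=N_G(\bT)/T_0$ and $W_T=\tW_T/\Lambda_T$. Let $\tW_T^\flat$ be the preimage of $\Omega^{\Fr}$ in $\tW_T$. Set
\[
\Sigma_T=\{\theta\in G\,\Fr\mid\theta(\bT)=\bT\}/T_0,
\]
and let $\Sigma_T^0$ be the set of $\theta\in\Sigma_T$ that satisfy $\kappa(\theta)=0$ and fix a point of $\BB_T$. Let $\bar\Sigma_T^0$ be the image of $\Sigma_T^0$ in $\bar\Sigma_T=\Sigma_T/\Lambda_T$.
\end{defn}

Since $H^1(K,\bT)=1$, the group $W_T$ consists of the $I$-fixed elements of the absolute Weyl group of $\bT$. The set $\Sigma_T$ is nonempty exactly when the $G$-orbit of $\bT$ is $\Fr$-stable. It is then a torsor under $\tW_T$, and it acts on $\BB_T$ by affine isometries.

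For $g\in G^0$ put $\theta_g=g\inv\Fr\,g=g\inv\Fr(g)\cdot\Fr$.

\begin{lemma}\label{lem:lang}
An element $\theta\in G\,\Fr$ has the form $\theta_g$ with $g\in G^0$ if and only if $\kappa(\theta)=0$ and $\theta$ fixes a point of $\BB$.
\end{lemma}

\begin{proof}
There is a $\Fr$-stable alcove $C$, so the conditions are necessary. Conversely, suppose $\theta$ satisfies them and fixes $x$. It defines a rational structure, over the residue field of $k$, on the adjoint group of the reductive quotient at $x$. By Lang's theorem it stabilizes a Borel subgroup of that group, and hence an alcove. After conjugating by $G^0$ we may assume that this alcove is $C$. Then $\theta\in G_{C,0}\Fr$, and Lang's theorem for $G_{C,0}$ gives $g$.
\end{proof}

\begin{lemma}\label{lem:exist}
The $k$-tori in the $G$-orbit of $\bT$ are the tori $g\bT g\inv$ with $g\in G^0$ and $\theta_g(\bT)=\bT$. The elements $\theta_g$ that arise are exactly the representatives of elements of $\Sigma^0_T$. Two representatives of the same element of $\Sigma_T^0$ are $T_0$-conjugate.
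\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:G0T}. If $\theta$ stabilizes $\bT$ and fixes a point of $\BB$, then it fixes the nearest point of the closed convex set $\BB_T$ (Lemma~\ref{lem:flat}). So the second claim follows from Lemma~\ref{lem:lang}. The third is Lang's theorem for the parahoric subgroup of the $k$-torus $g\bT g\inv$.
\end{proof}

\begin{cor}\label{cor:exist}
The orbit of $\bT$ contains a $k$-torus if and only if $\Sigma_T^0\neq\emptyset$. The set $\bar\Sigma_T^0$ contains every element of $\bar\Sigma_T$ that fixes no nonzero vector of $V_T$. If $\bG$ is $k$-quasi-split, then $\bar\Sigma^0_T=\bar\Sigma_T$.
\end{cor}

\begin{proof}
The first claim is immediate. By \eqref{eq:G0T}, every $\bar\theta\in\bar\Sigma_T$ has a lift with $\kappa=0$. An affine map whose linear part fixes no nonzero vector has a fixed point, which gives the second claim. Finally, $\bar\theta$ extends the class of $\bT$ in $H^1(I,W)$ to a class in $H^1(k,W)$. If $\bG$ is $k$-quasi-split, this class comes from a maximal $k$-torus (\S\ref{sec:overK}).
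\end{proof}

\section{The main result and examples}

\subsection{The main result}
A \emph{$k$-embedding} of a maximal $k$-torus $\bT'$ is a $k$-morphism $\bT'\to\bG$ given by conjugation by an element of $\bG$ over a separable closure. Two maximal $k$-tori are \emph{stably conjugate} if one is the image of the other under a $k$-embedding. Since $H^1(K,\bT')=1$, the conjugating element can be taken in $G$.

For each $c\in H^1(I,W)^{\Fr}$ fix a maximal $K$-torus $\bT^c$ in the corresponding $G$-orbit. We use the subscript $c$ for the objects attached to $\bT^c$. For $\theta\in\Sigma_c^0$ choose $g\in G^0$ such that $\theta_g$ represents $\theta$, and put $\bT_\theta=g\bT^cg\inv$.

\begin{theorem}\label{thm:main}
Let $k$ be any nonarchimedean local field and $\bG$ any connected reductive $k$-group.
\begin{enumerate}
\item The assignment $\theta\mapsto\bT_\theta$ gives a bijection
\[
\coprod_{c\in H^1(I,W)^{\Fr}}\Sigma_c^0/\tW_c^\flat\ \longrightarrow\ \{\text{$G^{\Fr}$-conjugacy classes of maximal $k$-tori}\},
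\]
where $\tW_c^\flat$ acts by conjugation. The split rank of $\bT_\theta$ modulo the center of $\bG$ is the dimension of the fixed set of $\theta$ in $\BB_c$.
\item The same assignment gives a bijection
\[
\coprod_{c\in H^1(I,W)^{\Fr}}\bar\Sigma_c^0/W_c\ \longrightarrow\ \{\text{stable classes of maximal $k$-tori}\}.
\]
\item Let $(\Lambda_c)_\theta$ and $\Omega_{\Fr}$ denote coinvariants. The $G^{\Fr}$-conjugacy classes of $k$-embeddings of $\bT_\theta=g\bT^cg\inv$ are parameterized by
\[
\ker\big((\Lambda_c)_{\theta,\mathrm{tor}}\longrightarrow\Omega_{\Fr}\big).
\]
Each element of this group has a representative $t\in\Lambda_c$ with $t\theta\in\Sigma_c^0$. If $\theta_{g'}$ represents $t\theta$, then the corresponding embedding is $\Int(g'g\inv)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A maximal $k$-torus lies in a unique $G$-orbit, and that orbit is $\Fr$-stable. So we fix $c$ and write $\bT=\bT^c$. By Lemma~\ref{lem:exist} both maps are surjective. Let $\bT_j=g_j\bT g_j\inv$, for $j=1,2$, be $k$-tori with $g_j\in G^0$. The elements of $G$ that conjugate $\bT_1$ to $\bT_2$ are those of the form $\gamma=g_2ng_1\inv$ with $n\in N_G(\bT)$.

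The element $\gamma$ is fixed by $\Fr$ if and only if $n\theta_{g_1}n\inv=\theta_{g_2}$. This equation forces $\kappa(n)\in\Omega^{\Fr}$, and conversely $\tW_c^\flat$ preserves $\Sigma_c^0$. With the last claim of Lemma~\ref{lem:exist}, this proves the bijection in (1). The direction of the fixed set of $\theta$ is $V_T^\theta$, whose dimension is the stated split rank.

The map $\Int(\gamma)\colon\bT_1\to\bT_2$ is defined over $k$ if and only if $n\theta_{g_1}n\inv\in T\theta_{g_2}$. By \eqref{eq:G0T}, every element of $W_c$ has a representative with $\kappa=0$, so $W_c$ preserves $\bar\Sigma_c^0$. This proves (2).

By \eqref{eq:G0T} again, the $k$-embeddings of $g\bT g\inv$ are the maps $\Int(g'g\inv)$ with $g'\in G^0$ and $\theta_{g'}\in T\theta_g$. As above, two of them are $G^{\Fr}$-conjugate exactly when the corresponding elements $\theta_{g'}$ are $T$-conjugate. So the classes correspond to the $t\in\Lambda_c$ with $t\theta\in\Sigma_c^0$, taken modulo $(1-\theta)\Lambda_c$. Since $\theta$ has a fixed point, $t\theta$ has one exactly when the translation given by $t$ lies in $(1-\theta)V_T$. We have $\Lambda_c\otimes\R=V_T\oplus(\Omega\otimes\R)$. So $t\theta\in\Sigma_c^0$ if and only if $\kappa(t)=0$ and the image of $t$ in $(\Lambda_c)_\theta$ is torsion. As $\Lambda_c\to\Omega$ is surjective, these images make up the kernel in (3).
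\end{proof}

The group in (3) is the familiar $\ker(H^1(k,\bT_\theta)\to H^1(k,\bG))$, written by means of Tate-Nakayama duality.

\subsection{The parameters in terms of facets}
Let $F$ be a facet that meets $\BB_c$. The group $\bar W_{c,F}=N_{G_{F,0}}(\bT^c)/T^c_0$ is finite, because its intersection with $\Lambda_c$ is torsion. Let $\Sigma_{c,F}$ be the set of $\theta\in\Sigma_c$ with $\kappa(\theta)=0$ and $\theta F=F$. It is empty or a torsor under $\bar W_{c,F}$. Its elements fix the barycenter of $F$, so
\[
\Sigma_c^0=\bigcup_F\Sigma_{c,F}.
\]
Only finitely many $F$ occur modulo $\Lambda_c\cap\tW_c^\flat$. Thus the classes in each orbit are represented in finitely many cosets of finite groups. An element $\theta$ giving an elliptic $k$-torus has a unique fixed point in $\BB_c$, and so it singles out one facet.

If $c$ is trivial, then $\BB_c$ is an apartment and $\tW_c$ is the Iwahori-Weyl group; this is the setting of \cite{debacker:maximal}. At the other extreme we obtain the following.

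\begin{cor}\label{cor:mini}
Suppose $\bT$ is a $K$-minisotropic maximal $k$-torus, and put $\bar W_T=N_{G_{x_T,0}}(\bT)/T_0$. The rational classes in the $G$-orbit of $\bT$ correspond to the $\Omega^{\Fr}$-orbits on the set of $\Fr$-conjugacy classes in $\bar W_T$.
\end{cor}

\begin{proof}
Here $\BB_T$ is a point, so $\Sigma_T^0=\bar W_T\Fr$ and $\tW_T^\flat/\bar W_T=\Omega^{\Fr}$.
\end{proof}

\subsection{Example: $\SO_4$}\label{ex:so4}
The action of $\Omega^{\Fr}$ in Corollary~\ref{cor:mini} does not appear in \cite[Theorem~7.1.1]{debacker:ramified}, but it can be nontrivial. Let $\bG=(\SL_2\times\SL_2)/\mu_2$, and suppose $q\equiv1\pmod 4$. There is one $G$-orbit of $K$-anisotropic maximal tori. Take $\bT$ to come from the same ramified quadratic extension in both factors. Then $\bar W_T=(\mu_4\times\mu_4)/\mu_2$, with trivial action of $\Fr$, so there are eight $\Fr$-conjugacy classes. The group $\Omega^{\Fr}\cong\Z/2\Z$ acts by inversion, and it has six orbits.

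A direct count confirms that there are six rational classes. The stable classes correspond to the pairs $(E_1,E_2)$ of ramified quadratic extensions of $k$. Each $E_j$ gives two rational classes in $\SL_2$, which form a torsor under $k^\times/N(E_j^\times)$. The group $\bG(k)$ acts on pairs of such classes through the diagonal copy of $k^\times$. So each of the two pairs with $E_1=E_2$ contributes two classes, and each of the other two contributes one.

\subsection{Example: a division algebra}
Let $\bG=\SL_1(D)$ with $D$ of index $3$, so that $G=\SL_3(K)$. Let $\bT$ be the maximal torus given by $E\times K$, where $E/K$ is a separable quadratic extension that descends to $k$. The orbit of $\bT$ is $\Fr$-stable, and $\BB_T$ is a line. An element of $\Sigma_T$ acts as the standard Frobenius followed by some $(b_2,b_1)\in\GL_2(K)\times\GL_1(K)$, and the invariant of $D$ forces $\val(b_1\det b_2)\not\equiv0\pmod3$. It translates $\BB_T$ by a nonzero multiple of $\val(\det b_2)-2\val(b_1)$, which cannot vanish. So $\Sigma_T^0$ is empty and the orbit contains no $k$-torus. This explains the example of \cite[\S5.3]{debacker:ramified}, and the argument applies for every $p$.

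\end{document}
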